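\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Abar}{\overline{\cl A}}

\begin{document}

\title[Weak Expectations and Monotone Completions]{Weak Expectations and Monotone Completions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the regular monotone completion of every separable C*-algebra has the weak expectation property. Hence a separable C*-algebra of operators has a weak expectation exactly when its double commutant contains a copy of this completion. More generally, a monotone $\sigma$-complete C*-algebra with a faithful state is relatively weakly injective in the von Neumann algebra generated by the GNS representation, so that this one representation decides both the WEP and the QWEP. We also show that, for a separable, simple, infinite dimensional C*-algebra on a separable Hilbert space, the intersection of all copies of the injective envelope has the regular monotone completion as its C*-envelope, and is never completely order isomorphic to a C*-algebra. This disproves a conjecture of Paulsen.
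\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Throughout, C*-algebras, inclusions and representations are unital, except for ideals and hereditary subalgebras, and ucp stands for unital completely positive. A {\em weak expectation} for $\cl A \subseteq B(\cl H)$ is a ucp map $B(\cl H) \to \cl A''$ that fixes $\cl A$. Lance's {\em weak expectation property} (WEP) \cite{La} asks for one in every faithful representation. Equivalently, for some inclusion $\cl A \subseteq B(\cl H)$ there is a ucp map $B(\cl H) \to \cl A^{**}$ that fixes $\cl A$. Quotients of algebras with the WEP are called QWEP. Kirchberg \cite{Ki} conjectured that every C*-algebra is QWEP, and this is now known to fail, already for separable algebras \cite{JNVWY}.

By a result of Blackadar \cite{Bl}, a weak expectation exists exactly when $\cl A''$ contains a copy of Hamana's injective envelope $I(\cl A)$. This led Paulsen \cite{Pa} to examine all of the copies of $I(\cl A)$ in $B(\cl H)$ and their intersection, the {\em fixed space} $\cl F(\cl A)$. He showed that $\cl F(\cl A)$ lies in $\cl A''$ and behaves like an order completion of $\cl A$, and he conjectured that it is a C*-subalgebra of $I(\cl A)$. He left open how it is related to the monotone completions of Wright \cite{Wr} and Hamana \cite{H3}.

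We show that order completion alone is enough to produce the WEP. Let $\Abar$ denote the regular monotone completion of $\cl A$. Our main results are the following.
\begin{itemize}
\item[(1)] If $\cl M$ is monotone $\sigma$-complete and $\omega$ is a faithful state on $\cl M$, then there is a ucp map $\pi_\omega(\cl M)'' \to \cl M^{**}$ that fixes $\cl M$. In particular, a weak expectation in the single representation $\pi_\omega$ implies the WEP.
\item[(2)] If $\cl A$ is separable, then $\Abar$ has the WEP. Consequently, $\Abar$ can replace $I(\cl A)$ in Blackadar's criterion.
\item[(3)] If $\cl A$ is separable, prime and antiliminal and $\cl H$ is separable, then the C*-envelope of $\cl F(\cl A)$ is $\Abar$, and $\cl F(\cl A)$ is not completely order isomorphic to a C*-algebra.
\end{itemize}
No approximation property is assumed in (2). Thus, although a separable C*-algebra need not be a quotient of an algebra with the WEP, it is always order dense in one. Separability cannot be omitted, since a non-injective von Neumann algebra is its own completion and fails the WEP. We make no claim about the injectivity of $\Abar$.

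Section 2 contains the main tool, which converts approximation in the strong operator topology into approximation in norm. In section 3 we prove (1) and (2). We also obtain there a noncommutative analogue of the generic hyperfiniteness theorem of Sullivan, Weiss and Wright \cite{SWW}, and show that their factor has the WEP without being injective. Section 4 treats the fixed space.

We close this section with the facts that we shall use. A subalgebra $\cl A \subseteq \cl B$ is {\em relatively weakly injective} if some ucp map $\cl B \to \cl A^{**}$ fixes $\cl A$. This holds if and only if $\cl A \otimes_{\max} \cl D \to \cl B \otimes_{\max} \cl D$ is isometric for every C*-algebra $\cl D$ \cite[Proposition~3.6.6]{BO}. Both the WEP and the QWEP pass to such subalgebras, and the QWEP passes from $\cl A$ to $\cl A^{**}$. Every separable subalgebra of a C*-algebra is contained in a separable, relatively weakly injective one. For these facts see \cite{Ki, Oz}.

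A C*-algebra is {\em monotone complete} (respectively, {\em monotone $\sigma$-complete}) if each bounded increasing net (respectively, sequence) in its self-adjoint part has a supremum. We write $\cl A_h$ for the self-adjoint part of $\cl A$. The C*-algebra $I(\cl A)$ is monotone complete, and it is an {\em essential} extension: a ucp map on $I(\cl A)$ that is completely isometric on $\cl A$ is a complete order embedding \cite{H1, H2}. By Arveson's extension theorem the same is true of every intermediate C*-algebra. The completion $\Abar$ is the smallest monotone closed C*-subalgebra of $I(\cl A)$ that contains $\cl A$. Hamana \cite{H3} proved that $\cl A$ is {\em order dense} in it, that is,
$$x = \sup \{ a \in \cl A_h : a \le x \} \quad \text{in } \Abar_h, \text{ for every } x \in \Abar_h.$$
A summary of this theory can be found in \cite{AF}.

We write $(\pi_\omega, \cl H_\omega, \xi_\omega)$ for the GNS triple of a state, and $P(\cl A)$ for the set of pure states with the weak*-topology. This is a Polish space when $\cl A$ is separable. The vector states of any family of irreducible representations with faithful direct sum are dense in $P(\cl A)$. These facts, Kaplansky's density theorem and Kadison's transitivity theorem \cite{Pe} will be used freely.

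\section{Infinite C*-Convex Combinations}

For $x = (x_1, \ldots, x_n) \in \cl B_h^n$ we put $\|x\| = \max_i \|x_i\|$, and we apply maps and multiplications coordinatewise.

\begin{defn} Let $\cl C \subseteq \cl B_h^n$ be bounded and let $\omega$ be a state on $\cl B$. We say that $x \in \cl B_h^n$ is {\bf $\omega$-adherent} to $\cl C$ if $\pi_\omega(x)$ belongs to the strong closure of $\pi_\omega(\cl C)$.
\end{defn}

The first step uses quasicentral approximate units, as in Arveson's proof of Voiculescu's theorem \cite{Ar1}. The idea of taking them in an ideal of strongly null families is familiar from the theory of central sequences \cite{KR}.

\begin{lemma}\label{step} Let $x$ be $\omega$-adherent to $\cl C$, let $\eta \in \cl H_\omega$ and let $\epsilon > 0$. Then there are $y \in \cl C$ and positive $g, h \in \cl B$ such that
$$g^2 + h^2 = 1, \qquad \|x - hyh - gxg\| < \epsilon, \qquad \|\pi_\omega(g)\eta\| < \epsilon.$$
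\end{lemma}
\begin{proof}
Choose a net $(y^\lambda)_{\lambda \in \Lambda}$ in $\cl C$ with $\pi_\omega(y^\lambda) \to \pi_\omega(x)$ strongly. Let $\cl J \subseteq \ell^\infty(\Lambda, \cl B)$ consist of the families $(b_\lambda)$ for which both $\pi_\omega(b_\lambda)$ and $\pi_\omega(b_\lambda)^*$ tend strongly to 0. This is a closed ideal in the C*-algebra generated by $\cl J$ and the constant families, and it contains $d_i = (x_i - y_i^\lambda)_\lambda$.

A quasicentral approximate unit of $\cl J$ provides positive contractions $e \in \cl J$ for which all of the norms $\|(1-e)d_i\|$ and $\|[e,x_i]\|$ are as small as we please. We have $\|(1-e)^{1/2}d_i\|^2 \le \|d_i\| \, \|(1-e)d_i\|$, and the square root is a uniform limit of polynomials on $[0,1]$. So we may choose $e = (e_\lambda)$ with
$$\|(1-e)^{1/2}d_i\| + \|[(1-e)^{1/2},x_i]\| + \|[e^{1/2},x_i]\| < \epsilon \qquad (1 \le i \le n).$$
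Now fix $\lambda$ with $\langle \pi_\omega(e_\lambda)\eta,\eta \rangle < \epsilon^2$, and put $g = e_\lambda^{1/2}$, $h = (1-e_\lambda)^{1/2}$ and $y = y^\lambda$. The result follows from the identity
$$x - hyh - gxg = h(x-y)h + h[h,x] + g[g,x].$$
\end{proof}

The remainder $gxg$ involves the original tuple $x$, so the lemma can be applied to it again.

\begin{prop}\label{iterate} Let $(\omega_j)$ be a sequence of states on $\cl B$, let $x$ be $\omega_j$-adherent to $\cl C$ for every $j$, and let $\epsilon > 0$. Then there are $y^k \in \cl C$ and $c_k, r_k \in \cl B$, $k \ge 1$, such that
\begin{itemize}
\item[(i)] $\sum_{k \le m} c_k^*c_k + r_m^*r_m = 1$ for every $m$,
\item[(ii)] $\| x - \sum_{k \le m} c_k^*y^kc_k - r_m^*xr_m \| \le \epsilon$ for every $m$,
\item[(iii)] $\lim_m \omega_j(r_m^*r_m) = 0$ for every $j$.
\end{itemize}
\end{prop}
\begin{proof}
We may assume that each state occurs infinitely often in the sequence. Set $r_0 = 1$. Given $r_{k-1}$, apply Lemma~\ref{step} to $\omega_k$, the vector $\pi_{\omega_k}(r_{k-1})\xi_{\omega_k}$ and the number $2^{-k}\epsilon$. Call the resulting elements $y^k, g_k, h_k$, and put $c_k = h_kr_{k-1}$ and $r_k = g_kr_{k-1}$. Then
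$$r_{k-1}^*r_{k-1} = c_k^*c_k + r_k^*r_k, \qquad \|r_{k-1}^*xr_{k-1} - c_k^*y^kc_k - r_k^*xr_k\| < 2^{-k}\epsilon.$$
Summing gives (i) and (ii). The sequence $r_m^*r_m$ decreases and $\omega_k(r_k^*r_k) < 4^{-k}\epsilon^2$, which gives (iii).
\end{proof}

To sum these series we use the order convergence of Kadison and Pedersen \cite{KP}. In a monotone $\sigma$-complete C*-algebra $\cl M$, write $q_m \downarrow 0$ if $(q_m)$ decreases and has infimum 0. We say that $z_m \to z$ {\em in order} if there is a sequence $q_m \downarrow 0$ with $\operatorname{Re}(\zeta(z_m - z)) \le q_m$ for all $m$ and all $\zeta \in \{\pm 1, \pm i\}$. We include the proof of the standard facts that we need.

\begin{lemma}\label{order} Let $\cl M$ be monotone $\sigma$-complete.
\begin{itemize}
\item[(i)] Order limits are unique, and respect linear combinations, adjoints and positivity. Norm convergence implies order convergence.
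\item[(ii)] If $z_m \to z$ in order and $a,b \in \cl M$, then $az_mb \to azb$ in order.
\item[(iii)] If $\sum y_k^*y_k$ and $\sum z_k^*z_k$ have bounded partial sums, then $\sum y_k^*z_k$ converges in order. Its sum lies in every monotone closed C*-subalgebra that contains all of the $y_k$ and $z_k$.
\item[(iv)] If $\sum c_k^*c_k = 1$, then $(z_k) \mapsto \sum c_k^*z_kc_k$ is a ucp map $\ell^\infty(\cl M) \to \cl M$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $q_m \downarrow 0$ and $q_m' \downarrow 0$. If $t \le q_m + q_m'$ for all $m$, then $t - q_l \le q_m'$ for all $m \ge l$, so that $t \le q_l$ for all $l$, and $t \le 0$. Hence $q_m + q_m' \downarrow 0$, and linearity follows. If $z_m \ge 0$ and $z_m \to z$, then $\pm \operatorname{Im} z \le q_m$ and $-\operatorname{Re} z \le q_m$, so $z \ge 0$. This also yields uniqueness, and the rest of (i) is clear.

If $q_m \downarrow 0$, then $a^*q_ma \downarrow 0$. This is clear for invertible $a$, and in general it follows from $a^*q_ma \le 2(a+t)^*q_m(a+t) + 2t^2q_m$, with a scalar $t > \|a\|$. So $a^*z_ma \to a^*za$, and polarization gives (ii).

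For (iii), use $y^*z = \frac14 \sum_{\zeta^4 = 1} \bar\zeta (y+\zeta z)^*(y+\zeta z)$ to write the partial sums as a linear combination of four bounded increasing sequences.

By (iii), the formula in (iv) defines a unital linear map $\Sigma$. If $[z^{ij}]$ is a positive matrix over $\ell^\infty(\cl M)$ and $a_i \in \cl M$, then by (ii), $\sum_{i,j} a_i^*\Sigma(z^{ij})a_j$ is an order limit of positive elements. Hence $[\Sigma(z^{ij})] \ge 0$.
\end{proof}

\begin{defn} Let $\cl B$ be a C*-subalgebra of a monotone $\sigma$-complete C*-algebra $\cl M$. A sequence $(\omega_j)$ of states on $\cl B$ is {\bf sufficient for $\cl M$} if every decreasing sequence of positive elements $d_m \in \cl B$ with $\lim_m \omega_j(d_m) = 0$ for all $j$ has infimum 0 in $\cl M$.
\end{defn}

A sequence of states on $\cl M$ is sufficient whenever $\sum_j 2^{-j}\omega_j$ is faithful. Note that the states are not required to be normal.

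\begin{thm}\label{convex} Let $\cl M$ be monotone $\sigma$-complete, let $\cl B \subseteq \cl M$, and let $(\omega_j)$ be a sequence of states on $\cl B$ that is sufficient for $\cl M$. Let $\cl C \subseteq \cl B_h^n$ be bounded and let $x \in \cl B_h^n$ be $\omega_j$-adherent to $\cl C$ for every $j$. Then for every $\epsilon > 0$ there are $y^k \in \cl C$ and $c_k \in \cl B$ with
$$\sum_k c_k^*c_k = 1 \qquad \text{and} \qquad \Big\| x - \sum_k c_k^*y^kc_k \Big\| \le \epsilon.$$
\end{thm}
\begin{proof}
Apply Proposition~\ref{iterate}. By sufficiency $r_m^*r_m \downarrow 0$, so $\sum c_k^*c_k = 1$. Since $\pm r_m^*x_ir_m \le \|x_i\| r_m^*r_m$, we also have $r_m^*x_ir_m \to 0$ in order. Now take order limits in the inequalities
$$-\epsilon \le x_i - \sum_{k \le m} c_k^*y_i^kc_k - r_m^*x_ir_m \le \epsilon.$$
\end{proof}

For earlier work on closures of C*-convex sets in the von Neumann algebra setting, see Magajna \cite{Ma}.

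\section{Weak Expectations and Monotone Completeness}

If $\cl M$ is a von Neumann algebra and $\omega$ is normal, then $\pi_\omega(\cl M)$ is weakly closed. A monotone complete C*-algebra may have no normal states at all, and then $\pi_\omega(\cl M)''$ is a larger algebra in which the suprema are different. Nevertheless the following holds.

\begin{thm}\label{rwi} Let $\cl M$ be a monotone $\sigma$-complete C*-algebra and let $\omega$ be a faithful state on $\cl M$. Then $\cl M$, identified with $\pi_\omega(\cl M)$, is relatively weakly injective in $\cl N = \pi_\omega(\cl M)''$.
\end{thm}
\begin{proof}
Let $\cl D$ be a C*-algebra, and let $t$ be a self-adjoint element of the algebraic tensor product $\cl M \odot \cl D$ that is positive in $\cl N \otimes_{\max} \cl D$. We show that $t$ is positive in $\cl M \otimes_{\max} \cl D$. Applied to $t = \|s\|^2_{\cl N \otimes_{\max} \cl D} - s^*s$, this proves that the two norms agree on $\cl M \odot \cl D$, as required.

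Let $\delta > 0$. Then $t + \delta$ is a finite sum of elements $s^*s$ with $s \in \cl N \odot \cl D$. Indeed, 1 is an order unit for the cone of such sums. If $t + \delta$ were not in the cone, the Hahn-Banach theorem would give a unital functional, positive on the cone, whose value at $t$ is at most $-\delta$. But every such functional extends to a state on $\cl N \otimes_{\max} \cl D$. Expanding the squares, we find $b_1, \ldots, b_p \in \cl D$ and a positive matrix $R = [R_{ij}] \in M_p(\cl N)$ with
$$t + \delta = \sum_{i,j} R_{ij} \otimes b_i^*b_j.$$

Let $w_1, \ldots, w_n$ be a basis of self-adjoint elements for the span of the $b_i^*b_j$. For $T \in M_p(\cl N)$ define $L(T) = (L_1(T), \ldots, L_n(T))$ by
$$\sum_{i,j} T_{ij} \otimes b_i^*b_j = \sum_l L_l(T) \otimes w_l.$$
Each $L_l(T)$ is a fixed scalar linear combination of the entries of $T$, and is self-adjoint when $T$ is. Since $t + \delta \in \cl M \odot \cl D$, the tuple $x = L(R)$ lies in $\cl M_h^n$. By Kaplansky's theorem it is $\omega$-adherent to
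$$\cl C = \{ L(T) : T \in M_p(\cl M), \ 0 \le T \le \|R\| \}.$$
Given $\epsilon > 0$, Theorem~\ref{convex} provides $c_k \in \cl M$ with $\sum c_k^*c_k = 1$, and matrices $0 \le T^k \le \|R\|$ over $\cl M$, such that $\|x - \sum_k c_k^*L(T^k)c_k\| \le \epsilon$.

Put $T_{ij} = \sum_k c_k^*T^k_{ij}c_k$. By Lemma~\ref{order}(iv), $T$ is a positive matrix over $\cl M$, and $L(T) = \sum_k c_k^*L(T^k)c_k$. Thus $\sum T_{ij} \otimes b_i^*b_j$ is positive in $\cl M \otimes_{\max} \cl D$, and its distance from $t + \delta$ in that algebra is at most $\epsilon \sum_l \|w_l\|$. Let $\epsilon \to 0$ and then $\delta \to 0$.
\end{proof}

\begin{cor}\label{one} Let $\cl M$ be monotone $\sigma$-complete, with a faithful state $\omega$.
\begin{itemize}
\item[(i)] $\cl M$ has the WEP if and only if $\pi_\omega(\cl M)$ has a weak expectation. In particular, $\cl M$ has the WEP if $\pi_\omega(\cl M)''$ is injective.
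\item[(ii)] $\cl M$ is QWEP if and only if $\pi_\omega(\cl M)''$ is QWEP.
\end{itemize}
\end{cor}
\begin{proof}
For (i), compose a weak expectation with the map $\pi_\omega(\cl M)'' \to \cl M^{**}$ given by the theorem. The converse is part of the definition of the WEP. Statement (ii) follows from the permanence properties in section 1, since $\pi_\omega(\cl M)''$ is a quotient of $\cl M^{**}$.
\end{proof}

\begin{remark} It is the state, and not just the representation, that has to be faithful. Any irreducible representation of a non-injective $II_1$ factor is faithful and has a weak expectation.
\end{remark}

With pure states we obtain more than the WEP. Following Effros and Haagerup \cite{EH}, call $\cl M$ {\em approximately injective} if, for finite dimensional operator systems $E \subseteq E'$, each completely positive map $E \to \cl M$ is a norm limit of restrictions of completely positive maps $E' \to \cl M$.

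Given $x \in \cl B_h^n$, let $\cl C(x)$ be the set of all tuples $\beta(\alpha(x))$, where $p \ge 1$ and $\alpha: \cl B \to M_p$ and $\beta: M_p \to \cl B$ are ucp.

\begin{lemma}\label{pure} The tuple $x$ is $\omega$-adherent to $\cl C(x)$ for every $\omega \in P(\cl B)$.
\end{lemma}
\begin{proof}
Given non-zero vectors $\eta_1, \ldots, \eta_m \in \cl H_\omega$, let $\cl K$ be the span of the $\eta_l$ and the $\pi_\omega(x_i)\eta_l$. Let $\alpha: \cl B \to B(\cl K)$ be the compression of $\pi_\omega$. On the C*-algebra of those $b$ for which $\cl K$ reduces $\pi_\omega(b)$, the map $\alpha$ is a *-homomorphism, and it is onto by the transitivity theorem. A *-homomorphism onto a matrix algebra has a ucp right inverse $\beta$. Then $\pi_\omega(\beta(\alpha(x_i)))\eta_l = \alpha(x_i)\eta_l = \pi_\omega(x_i)\eta_l$ for all $i$ and $l$.
\end{proof}

\begin{thm}\label{factor} Let $\cl M$ be monotone $\sigma$-complete. Suppose that each finite subset of $\cl M$ lies in a C*-subalgebra $\cl B$ that has a sequence of pure states sufficient for $\cl M$. Then the identity map of $\cl M$ is a point-norm limit of compositions of ucp maps
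$$\cl M \xrightarrow{\ \alpha\ } \prod_{k=1}^\infty M_{p_k} \xrightarrow{\ \beta\ } \cl M.$$
Consequently, $\cl M$ is approximately injective and has the WEP.
\end{thm}
\begin{proof}
Let $x \in \cl M_h^n$ and $\epsilon > 0$, and choose $\cl B$ containing the entries of $x$. By Lemma~\ref{pure} and Theorem~\ref{convex}, there are ucp maps $\alpha_k: \cl B \to M_{p_k}$ and $\beta_k: M_{p_k} \to \cl B$, and $c_k \in \cl B$ with $\sum c_k^*c_k = 1$, such that
$$\Big\| x - \sum_k c_k^*\beta_k(\alpha_k(x))c_k \Big\| \le \epsilon.$$
Extend each $\alpha_k$ to a ucp map on $\cl M$, let $\alpha = (\alpha_k)$, and let $\beta((t_k)) = \sum c_k^*\beta_k(t_k)c_k$. This proves the first statement.

The product of matrix algebras is injective. So if $u: E \to \cl M$ is completely positive, then $\beta \circ \alpha \circ u$ has a completely positive extension to $E'$, which gives approximate injectivity. For the same reason, if $\cl M \subseteq B(\cl H)$, then each $\beta \circ \alpha$ extends to a ucp map $B(\cl H) \to \cl M$. A point-weak* cluster point of these extensions is a ucp map into $\cl M^{**}$ that fixes $\cl M$.
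\end{proof}

\begin{thm}\label{completion} If $\cl A$ is a separable C*-algebra, then $\Abar$ is approximately injective and has the WEP. Moreover, $\cl A$ is order dense in a separable C*-algebra with the WEP.
\end{thm}
\begin{proof}
Take a dense sequence in $P(\cl A)$ and extend its terms to pure states $\omega_j$ of $\Abar$. Suppose that $x \in \Abar$ is positive and that $\omega_j(x) = 0$ for all $j$. If $a \in \cl A_h$ and $a \le x$, then $\omega_j(a) \le 0$ for all $j$, and so $a \le 0$. By order density, $x = 0$. Hence $(\omega_j)$ is sufficient, and Theorem~\ref{factor} applies with $\cl B = \cl M = \Abar$.

For the last statement, take a separable, relatively weakly injective subalgebra of $\Abar$ that contains $\cl A$.
\end{proof}

By a {\em copy} of $\Abar$ we mean its image under a complete order embedding that fixes $\cl A$.

\begin{cor}\label{blackadar} A separable C*-algebra $\cl A \subseteq B(\cl H)$ has a weak expectation if and only if $\cl A''$ contains a copy of $\Abar$. It has the WEP if and only if $\cl A^{**}$ contains a copy of $\Abar$.
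\end{cor}
\begin{proof}
A weak expectation yields a copy of $I(\cl A)$ in $\cl A''$, and hence one of $\Abar$. Conversely, let $\phi: \Abar \to \cl A''$ be ucp and fix $\cl A$. Consider ucp maps
$$B(\cl H) \to I(\cl A) \to \Abar^{\,**} \to \cl A''.$$
The first extends the identity of $\cl A$, the second fixes $\Abar$ and exists by Theorem~\ref{completion}, and the third is the normal extension of $\phi$. Their composition is a weak expectation. For the second statement use the universal representation.
\end{proof}

An atomic representation generates an injective von Neumann algebra, while a direct integral of irreducible representations need not. The next result shows that the obstruction to weak expectations is confined to a meagre set of pure states. It should be compared with the theorem in \cite{SWW} that an action of a countable group on a Polish space is hyperfinite off a meagre set.

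\begin{thm}\label{generic} Let $\cl A \subseteq B(\cl H)$ be separable. There is a dense $G_\delta$ set $Z \subseteq P(\cl A)$, invariant under unitary equivalence, with the following property. For every Borel probability measure $\mu$ on $Z$, the representation $\pi_\mu = \int^\oplus \pi_\omega \, d\mu(\omega)$ extends to a ucp map $B(\cl H) \to \pi_\mu(\cl A)''$. If $\cl A$ is exact, then $\pi_\mu(\cl A)''$ is injective.
\end{thm}
\begin{proof}
Let $(a_i)$ be dense in $\cl A_h$ and $(\omega_j)$ dense in $P(\cl A)$. For each $n$, apply Proposition~\ref{iterate} to $x = (a_1, \ldots, a_n)$, $\cl C = \cl C(x)$ and $\epsilon = 1/n$. The partial sums give completely positive contractions $\Phi_{n,m}: \cl A \to \cl A$ that factor, by completely positive contractions, through finite dimensional C*-algebras. The remainders $r_{n,m}$ satisfy
$$\|a_i - \Phi_{n,m}(a_i) - r_{n,m}^*a_ir_{n,m}\| \le 1/n \qquad (i \le n).$$
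The set $G_n = \{ \omega \in P(\cl A) : \inf_m \omega(r_{n,m}^*r_{n,m}) = 0 \}$ is a $G_\delta$ that contains every $\omega_j$. Let $Z$ consist of the $\omega$ such that $\omega(u^* \cdot u) \in G_n$ for all $n$ and all unitaries $u \in \cl A$. As $G_n$ is norm closed in $P(\cl A)$, it is enough to use a countable dense set of unitaries. So $Z$ is a dense $G_\delta$.

For $\omega \in Z$ we have $\pi_\omega(r_{n,m}) \to 0$ strongly as $m \to \infty$. By dominated convergence the same is true for $\pi_\mu$. Hence $\pi_\mu$ is a point-strong limit of a net of maps $\pi_\mu \circ \Phi_{n,m}$. Each of these extends to a completely positive contraction $B(\cl H) \to \pi_\mu(\cl A)$, and a point-weak* cluster point of the extensions is the required map.

The same approximations show that the product map on $\cl A \odot \pi_\mu(\cl A)'$ is continuous for the minimal norm \cite[Theorem~3.8.5]{BO}. An exact algebra has property C \cite[Theorem~9.3.1]{BO}, so in that case the product map on $\pi_\mu(\cl A)'' \odot \pi_\mu(\cl A)'$ is also continuous for the minimal norm. Thus $\pi_\mu(\cl A)''$ is semidiscrete, and hence injective.
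\end{proof}

A von Neumann algebra with the WEP is injective. We now show that this fails for monotone complete factors.

Let $\Gamma$ be the free group on $a$ and $b$, acting on $X = \{0,1\}^\Gamma$ by the shift, and let $\lambda$ and $\rho$ be its left and right regular representations. Let $\cl R$ be the C*-algebra of bounded, weakly Borel functions $T: X \to B(\ell^2(\Gamma))$ with $T(hp) = \rho_hT(p)\rho_h^*$ for $h \in \Gamma$ and $p \in X$. It contains the constant functions $\lambda_h$ and, for $f \in C(X)$, the diagonal functions given by $T_f(p)\delta_h = f(hp)\delta_h$. Let $\cl G$ be the quotient of $\cl R$ by the ideal of functions that vanish off a meagre set. This is the {\em generic dynamics factor}. It is monotone complete and has a faithful state \cite{SWW, SW2}.

\begin{thm} The factor $\cl G$ is approximately injective and has the WEP, but it is not injective.
\end{thm}
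\begin{proof}
Put $\omega_p(T) = \langle T(p)\delta_e, \delta_e \rangle$, so that
$$\omega_{hp}(T) = \langle T(p)\delta_h,\delta_h \rangle = \omega_p(\lambda_h^*T\lambda_h).$$
In particular, a positive $T$ with $\omega_p(T) = 0$ off a meagre set is 0 in $\cl G$.

Given a finite subset of $\cl G$, let $\cl R_0 \subseteq \cl R$ be a separable C*-algebra that contains representatives of its elements, together with all $\lambda_h$ and $T_f$. Let $\cl B$ be its image in $\cl G$. There is an invariant dense $G_\delta$ set $X_0$ on which $\Gamma$ acts freely, and such that the matrix entries of all elements of $\cl R_0$ have continuous restrictions to $X_0$. An element of $\cl R_0$ that vanishes off a meagre set vanishes on $X_0$. So evaluation at $p \in X_0$ is a representation of $\cl B$. It is irreducible, since its range contains $\lambda(\Gamma)$ and diagonal operators that separate the points of $\Gamma$. Thus $\omega_p \in P(\cl B)$.

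Let $(p_j)$ be dense in $X_0$. If positive elements $d_m \in \cl B$ decrease and $\omega_{p_j}(d_m) \to 0$ for all $j$, then $\{ p \in X_0 : \inf_m \omega_p(d_m) = 0 \}$ is a dense $G_\delta$. Hence $\inf d_m = 0$ in $\cl G$. So $(\omega_{p_j})$ is sufficient, and Theorem~\ref{factor} applies.

The failure of injectivity is a form of the known obstruction to Baire measurable assignments of means; compare \cite{KM}. If $\cl G$ were injective, there would be a ucp map $\Phi: B(\ell^2(\Gamma)) \to \cl G$ fixing each $\lambda_h$. It would be a bimodule map over these unitaries. For $s \in \{a^{\pm 1}, b^{\pm 1}\}$, let $P_s$ be the projection onto the span of the reduced words that begin with $s$. Then
$$\lambda_sP_s\lambda_s^* \le P_s, \qquad P_s + \lambda_sP_{s^{-1}}\lambda_s^* = 1, \qquad \sum_s P_s \le 1.$$
Choose representatives and put $f_s(p) = \omega_p(\Phi(P_s))$. Off an invariant meagre set,
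$$f_s(s^{-1}p) \le f_s(p), \qquad f_s(p) + f_{s^{-1}}(s^{-1}p) = 1, \qquad \sum_s f_s(p) \le 1.$$
Suppose that $\{f_s < t\}$ and $\{f_s \ge t\}$ were comeagre in non-empty open sets $U$ and $V$, respectively. Since $s^{-n}U$ meets $V$ for large $n$, this contradicts the first inequality. So each $f_s$ equals a constant $t_s$ off a meagre set. Then $t_a + t_{a^{-1}} = t_b + t_{b^{-1}} = 1$, while $\sum_s t_s \le 1$, which is impossible.
\end{proof}

\begin{prob} If a monotone complete C*-algebra has a faithful state and the WEP, must it be approximately injective?
\end{prob}

\section{The Fixed Space}

Let $\cl A \subseteq B(\cl H)$ and write $\pi$ for the inclusion. The fixed space $\cl F(\cl A)$ consists of the operators that are fixed by every ucp map on $B(\cl H)$ that fixes $\cl A$. Let $\cl F_\pi$ be the set of $x \in I(\cl A)$ at which all ucp extensions $\phi: I(\cl A) \to B(\cl H)$ of $\pi$ agree. It is shown in \cite[Section~4]{Pa} that $\cl F(\cl A)$ is the intersection of the copies of $I(\cl A)$, that $\cl F(\cl A) \subseteq \cl A''$, and that each such $\phi$ is a complete order isomorphism of $\cl F_\pi$ onto $\cl F(\cl A)$.

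For $C([0,1])$ acting on $L^2([0,1])$, Paulsen found that the fixed space is the algebra of Riemann integrable functions. He asked whether $\cl F(\cl A)$ is always completely order isomorphic to a C*-algebra, and conjectured that $\cl F_\pi$ is always a C*-subalgebra of $I(\cl A)$. Since $\cl A \subseteq \cl F_\pi \subseteq I(\cl A)$, the injective envelope of $\cl F_\pi$ is $I(\cl A)$. So the C*-subalgebra that $\cl F_\pi$ generates there is its C*-envelope \cite{H2}. We shall compute it.

Given $\cl A \subseteq \cl B$, an element $y \in \cl B_h$ and a state $\omega$ on $\cl A$ or $\cl B$, set
$$\gamma_y(\omega) = \inf \{ \omega(b-a) : a,b \in \cl A_h, \ a \le y \le b \}.$$
This is an upper semicontinuous function of $\omega$. By the Hahn-Banach theorem, the values at $y$ of the states of $\cl B$ that extend $\omega|_{\cl A}$ fill the closed interval with endpoints $\sup_{a \le y} \omega(a)$ and $\inf_{b \ge y} \omega(b)$. Its length is $\gamma_y(\omega)$.

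We shall also use the following observation. Let $\sigma$ be a representation of $\cl A$ on $\cl K$, and let $\eta \in \cl K$ be a unit vector with state $\omega_\eta = \langle \sigma(\cdot)\eta,\eta \rangle$. Then
\begin{equation}\label{dilate}
\text{every state of $\cl B$ extending $\omega_\eta$ is of the form } \langle \psi(\cdot)\eta,\eta \rangle,
\end{equation}
for some ucp extension $\psi: \cl B \to B(\cl K)$ of $\sigma$. Indeed, the GNS space of such a state contains the closure $\cl K_0$ of $\sigma(\cl A)\eta$. Compress to $\cl K_0$, and add any ucp extension of the restriction of $\sigma$ to $\cl K_0^\perp$.

\begin{lemma}\label{darboux} A self-adjoint $x \in I(\cl A)$ belongs to $\cl F_\pi$ if and only if $\gamma_x(\omega_\eta) = 0$ for every unit vector $\eta \in \cl H$.
\end{lemma}
\begin{proof}
By \eqref{dilate}, as $\phi$ ranges over the ucp extensions of $\pi$, the numbers $\langle \phi(x)\eta,\eta \rangle$ fill an interval of length $\gamma_x(\omega_\eta)$.
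\end{proof}

The connection between order density and comeagre sets of pure states goes back to Wright \cite{Wr} and Hamana \cite{H3}. We need a version that also covers $\cl F_\pi$.

\begin{lemma}\label{unique} Let $\cl A$ be separable, let $x$ be a self-adjoint element of $\cl F_\pi$ or of $\Abar$, and let $\cl B$ be the C*-subalgebra of $I(\cl A)$ generated by $\cl A$ and $x$. Then for all $\omega$ in a comeagre subset of $P(\cl B)$, the algebra $\pi_\omega(\cl A)$ is irreducible, and each vector state of $\pi_\omega$ is the only state of $\cl B$ that extends its restriction to $\cl A$.
\end{lemma}
\begin{proof}
We first show that the open set $\{ \gamma_x < \epsilon \}$ is dense in $P(\cl B)$ for each $\epsilon > 0$. Suppose not. By Choquet's lemma, open slices form a neighborhood base at each pure state. So there is $c \in \cl B_h$ with $\|c\| \le 1$ and $c \not\le 0$, such that $\gamma_x(\omega) \ge \epsilon$ whenever $\omega \in P(\cl B)$ and $\omega(c) > 0$. Testing on pure states, we obtain
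$$\epsilon c \le b - a \quad \text{whenever } a,b \in \cl A_h \text{ and } a \le x \le b.$$
If $x \in \Abar$, take the supremum over $a$ and then the infimum over $b$ to get $c \le 0$. If $x \in \cl F_\pi$, then Lemma~\ref{darboux} gives $\phi(c) \le 0$ for a ucp extension $\phi$ of $\pi$, and again $c \le 0$ because $\phi$ is an order embedding. In both cases we have a contradiction.

Fix a countable dense set of unitaries in $\cl B$. The set $Z$ of those $\omega \in P(\cl B)$ such that $\gamma_x(\omega(u^* \cdot u)) = 0$ for all $u$ in this set is a dense $G_\delta$. For $\omega \in Z$ the vectors $\pi_\omega(u)\xi_\omega$ are dense in the unit sphere. Hence a ucp map $\psi: \cl B \to B(\cl H_\omega)$ that agrees with $\pi_\omega$ on $\cl A$ also agrees with it on $\cl S = \cl A + \bb C x$. Taking $\psi = U^*\pi_\omega(\cdot)U$, with $U$ a unitary in $\pi_\omega(\cl A)'$, shows that $\pi_\omega(\cl A)' = \pi_\omega(\cl B)' = \bb C$.

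Next we use Arveson's theorem \cite{Ar2} that a separable operator system $\cl S$ is completely normed by its boundary representations. These are the irreducible representations of $\cl B = C^*(\cl S)$ whose restriction to $\cl S$ has a unique ucp extension. Since $\cl B$ is an essential extension of $\cl A$, their direct sum is faithful. So the pure states $\omega$ for which $\pi_\omega$ is a boundary representation are dense in $P(\cl B)$.

Fix such an $\omega$, and choose $\omega_n \in Z$ converging to $\omega$, with GNS triples $(\pi_n, \cl H_n, \xi_n)$. Let $\tau_n$ be any state of $\cl B$ that agrees with $\omega_n$ on $\cl A$. By \eqref{dilate} and the choice of $Z$, we have $\tau_n = \langle \psi_n(\cdot)\xi_n,\xi_n \rangle$, where $\psi_n$ is ucp and agrees with $\pi_n$ on $\cl S$. For a free ultrafilter $\cl U$, the formula
$$\langle \psi(y)\pi_\omega(b)\xi_\omega, \pi_\omega(c)\xi_\omega \rangle = \lim_{\cl U} \langle \psi_n(y)\pi_n(b)\xi_n, \pi_n(c)\xi_n \rangle \qquad (y,b,c \in \cl B)$$
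defines a ucp map $\psi: \cl B \to B(\cl H_\omega)$ that agrees with $\pi_\omega$ on $\cl S$. Hence $\psi = \pi_\omega$. As $\cl U$ was arbitrary, $\tau_n \to \omega$. As the extensions $\tau_n$ were arbitrary, $\gamma_y(\omega_n) \to 0$ for every $y \in \cl B_h$.

Therefore every open set $\{ \gamma_y < \epsilon \}$ is dense. Intersect $Z$ with these sets, for $\epsilon = 1/m$ and $y$ in a countable dense subset of $\cl B_h$. We obtain a comeagre set of states $\omega$, each of which is the unique extension of $\omega|_{\cl A}$. Since $\pi_\omega(\cl A)$ is irreducible, every vector state of $\pi_\omega$ is conjugate to $\omega$ by a unitary of $\cl A$, and so has the same property.
\end{proof}

From now on, infinite sums are order limits in $I(\cl A)$. The next result is a one-sided form of Theorem~\ref{convex} in which the coefficients come from $\cl A$.

\begin{prop}\label{row} Let $\cl A$ be separable, let $x$ be a self-adjoint element of $\cl F_\pi$ or of $\Abar$, and let $\epsilon > 0$. Then there are $c_k \in \cl A$ and $a_k \in \cl A_h$ such that
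$$\sum_k c_k^*c_k = 1 \qquad \text{and} \qquad \sum_k \|c_k(x - a_k)\| \le \epsilon.$$
If $\cl A$ is prime and non-zero positive elements $e_k \in \cl A$ are given, we can arrange that $c_k$ lies in the closure of $e_k\cl A$.
\end{prop}
\begin{proof}
Let $\cl B$ be as in Lemma~\ref{unique}, and choose a sequence $(\omega_k)$, dense in $P(\cl B)$, from the comeagre set given there. If $\cl A$ is prime, then so is $\cl B$, because every non-zero ideal of $\cl B$ meets $\cl A$. For each non-zero ideal, the pure states that do not annihilate it then form a dense open set. Since the primitive ideal space is second countable, in this case we may also assume that every $\pi_{\omega_k}$ is faithful.

Set $r_0 = 1$ and suppose that $r_{k-1} \in \cl A$ has been chosen. Write $\sigma = \pi_{\omega_k}$ and $\delta = 2^{-k}\epsilon$. Let $\eta$ be a unit vector with $\sigma(r_{k-1})\xi_{\omega_k} \in \bb C\eta$. Since $\sigma(\cl A)$ is irreducible, there is $a_k \in \cl A_h$ such that $w = r_{k-1}(x - a_k)$ satisfies $\|\sigma(w)^*\eta\| < \delta$. The vector state at $\eta$ is the unique extension of its restriction to $\cl A$, so there is $b \in \cl A$ with
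$$ww^* \le b, \qquad \langle \sigma(b)\eta,\eta \rangle < \delta^2.$$
By excision of pure states \cite[Proposition~2.2]{AAP}, there is a positive contraction $e \in \cl A$ with $\sigma(e)\eta = \eta$ and $\|ebe\| < \delta^2$.

For the first statement put $t = e$. For the second, note that the hereditary subalgebra of $\cl A$ generated by $e_k$ acts irreducibly on a non-zero subspace of $\cl H_{\omega_k}$. So it contains a positive contraction $d$ with $\sigma(d)\zeta = \zeta$ for some unit vector $\zeta$. Choose a unitary $u \in \cl A$ with $\sigma(u)\eta = \zeta$, and put $t = due$.

In both cases $\|t\| \le 1$, $\|\sigma(t)\eta\| = 1$ and $\|tw\| < \delta$. Define
$$c_k = tr_{k-1}, \qquad r_k = (1 - t^*t)^{1/2}r_{k-1}.$$
Then $\|c_k(x-a_k)\| < 2^{-k}\epsilon$, $r_{k-1}^*r_{k-1} = c_k^*c_k + r_k^*r_k$ and $\omega_k(r_k^*r_k) = 0$.

The element $q = \inf_k r_k^*r_k$ is positive and lies in $\Abar$. If $a \in \cl A_h$ and $a \le q$, then $\omega_k(a) \le 0$ for all $k$, and so $a \le 0$. By order density $q = 0$, which says that $\sum c_k^*c_k = 1$.
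\end{proof}

Note that these elements satisfy, for every $m$,
\begin{equation}\label{bound}
\sum_{k \le m} (c_ka_k)^*(c_ka_k) \le 2\|x\|^2 + 2\epsilon^2.
\end{equation}

\begin{cor}\label{inside} If $\cl A \subseteq B(\cl H)$ is separable, then $\cl F_\pi \subseteq \Abar$.
\end{cor}
\begin{proof}
Let $x \in \cl F_\pi$ be self-adjoint and apply Proposition~\ref{row}. By \eqref{bound} and Lemma~\ref{order}(iii), $x' = \sum c_k^*c_ka_k$ belongs to $\Abar$. By Lemma~\ref{order}(ii), $x = \sum c_k^*c_kx$. So $x - x' = \sum c_k^*c_k(x-a_k)$ has norm at most $\epsilon$.
\end{proof}

\begin{thm}\label{products} Let $\cl A \subseteq B(\cl H)$ be separable and prime. Suppose that some $g \in \cl A_h$ has a point in its spectrum that is not an eigenvalue. Then every self-adjoint element of $\Abar$ is a norm limit of products $V^*Y$, formed in $I(\cl A)$, with $V, Y \in \cl F_\pi$. Consequently, the C*-envelope of $\cl F(\cl A)$ is $\Abar$.
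\end{thm}
\begin{proof}
The given point $t_0$ is not isolated in the spectrum of $g$. Choose disjoint open intervals that meet the spectrum and shrink to $t_0$. Functional calculus gives positive contractions $e_k \ne 0$, $v_k$ and $b_m$ in $C^*(1,g)$ such that
$$v_ke_k = e_k, \qquad v_jv_k = 0 \ \ (j \ne k), \qquad b_me_k = e_k \ \ (k > m).$$
We may take the functions defining $b_m$ to converge pointwise to the characteristic function of $\{t_0\}$. Since $t_0$ is not an eigenvalue, $b_m \to 0$ strongly on $\cl H$.

Let $x \in \Abar_h$ and $\epsilon > 0$, and apply Proposition~\ref{row} with these $e_k$. Then $v_kc_k = c_k$, $c_j^*c_k = 0$ for $j \ne k$, and $b_mc_k = c_k$ for $k > m$. By \eqref{bound} and Lemma~\ref{order}(iii), the series
$$V = \sum_k v_kc_k = \sum_k c_k, \qquad Y = \sum_k v_kc_ka_k = \sum_k c_ka_k$$
converge in order. Their partial sums $V_m$ and $Y_m$ lie in $\cl A$, and are bounded in norm because $c_j^*c_k = 0$ for $j \ne k$.

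By Lemma~\ref{order}(ii), $V_m^*V = \sum_{k \le m} c_k^*c_k$, and a second application gives $V^*V = 1$. Also $Vx - Y = \sum c_k(x - a_k)$ has norm at most $\epsilon$. Hence $\|x - V^*Y\| \le \epsilon$.

We have $Y - Y_m = b_m(Y - Y_m)$. Every ucp extension $\phi: I(\cl A) \to B(\cl H)$ of $\pi$ is an $\cl A$-bimodule map, so
$$\phi(Y) = Y_m + b_m\phi(Y - Y_m).$$
The last term tends to 0 in the weak operator topology. Thus $\phi(Y)$ is the weak limit of the operators $Y_m$, and does not depend on $\phi$. So $Y \in \cl F_\pi$, and in the same way $V \in \cl F_\pi$. Together with Corollary~\ref{inside}, this shows that $\cl F_\pi$ generates $\Abar$.
\end{proof}

It remains to see that $\cl F_\pi$ is smaller than $\Abar$.

\begin{prop}\label{proper} If $\cl A \subseteq B(\cl H)$ is separable, prime and antiliminal, then $\cl F_\pi \ne \Abar$.
\end{prop}
\begin{proof}
Suppose that $\cl F_\pi = \Abar$, and let $\omega$ be a vector state of $\cl A$ on $\cl H$. By Lemma~\ref{darboux}, $\omega$ has a unique extension to a state of $\Abar$.

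Being separable and prime, $\cl A$ has a faithful irreducible representation $\sigma$ on a space $\cl K$. Being antiliminal, $\sigma(\cl A)$ contains no non-zero compact operator. By Glimm's lemma \cite[Lemma~1.4.11]{BO}, there is an orthonormal sequence $(\xi_k)$ in $\cl K$ such that the states $\omega_k = \langle \sigma(\cdot)\xi_k,\xi_k \rangle$ converge weak* to $\omega$. Extend each $\omega_k$ to a state of $\Abar$. All weak* cluster points of the extensions restrict to $\omega$, so the extensions converge weak*.

By a theorem of Sait\^o and Wright \cite{SW1}, every weak* convergent sequence in the dual of a monotone $\sigma$-complete C*-algebra converges weakly. Restricting to $\cl A$, we find that $\omega_k \to \omega$ weakly in $\cl A^*$. Now $\sigma$ identifies the predual of $B(\cl K)$ with a closed subspace of $\cl A^*$. So $\omega$ corresponds to a normal state of $B(\cl K)$ whose value at each $T \in B(\cl K)$ is $\lim_k \langle T\xi_k,\xi_k \rangle$. This normal state vanishes on the compact operators, which is absurd.
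\end{proof}

\begin{thm}\label{final} Let $\cl H$ be separable, and let $\cl A \subseteq B(\cl H)$ be a separable, prime, antiliminal C*-algebra; for instance, any separable, simple, infinite dimensional one. Then:
\begin{itemize}
\item[(i)] the C*-envelope of $\cl F(\cl A)$ is $\Abar$, and so it has the WEP;
\item[(ii)] $\cl F_\pi$ is not a subalgebra of $I(\cl A)$, and $\cl F(\cl A)$ is not completely order isomorphic to a C*-algebra;
\item[(iii)] $\cl A$ has a weak expectation if and only if the inclusion $\cl F(\cl A) \subseteq \cl A''$ extends to a ucp map from the C*-envelope of $\cl F(\cl A)$ into $\cl A''$.
\end{itemize}
\end{thm}
\begin{proof}
Since $\cl A$ is not of type I, Glimm's theorem \cite{Pe} shows that some subalgebra of $\cl A$ has the CAR algebra as a quotient. So some $g \in \cl A_h$ has uncountable spectrum. It has only countably many eigenvalues on $\cl H$, and (i) follows from Theorems~\ref{products} and~\ref{completion}.

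The space $\cl F_\pi$ is norm closed and self-adjoint. It generates $\Abar$, but by Proposition~\ref{proper} it is not equal to $\Abar$. So it is not a subalgebra. Suppose that there were a complete order isomorphism of $\cl F_\pi$ onto a C*-algebra. The image of 1 is an order unit, and hence invertible, so after a conjugation we may assume that the isomorphism is unital. But then $\cl F_\pi$ would coincide with its C*-envelope. This proves (ii).

Finally, every ucp map $\Abar \to \cl A''$ that fixes $\cl A$ extends to a ucp map $I(\cl A) \to B(\cl H)$. So it restricts to the canonical isomorphism of $\cl F_\pi$ onto $\cl F(\cl A)$, and (iii) follows from (i) and Corollary~\ref{blackadar}.
\end{proof}

Paulsen's example of the Riemann integrable functions shows that primeness cannot simply be dropped from Theorem~\ref{products}.

\begin{prob} For a separable C*-algebra that is not prime, which C*-subalgebra of $\Abar$ does $\cl F_\pi$ generate?
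\end{prob}

\end{document}
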